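\documentclass[10pt]{article}
\usepackage{amsfonts, amssymb, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\an}[1]{\widehat{#1}}
\newcommand{\kb}[1]{\langle #1 \rangle}
\newcommand{\D}{\Delta^2}
\newcommand{\pf}{\noindent{\em Proof: \quad }}
\newcommand{\done}{\hfill $\blacksquare$}

\begin{document}
\title{A short proof of the tail formulas\\ for closed braids with a full twist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Champanerkar and Kofman found the lowest $n-\ell+1$ coefficients of the
Jones polynomial of a closed $n$--braid that has a full positive twist and
$\ell\leq n$ negative crossings. For $\ell=0$, they found a similar formula
for every colored Jones polynomial. We derive both results from one count of
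circles in the annulus and the colored Jones polynomial of the unknot. The
same argument extends the colored formula to braids with a few negative
crossings.
\end{abstract}

\section{Introduction}

By a {\em tail} of a Laurent polynomial we mean an initial segment of its
terms, listed by increasing degree. Champanerkar and Kofman \cite{CK} showed
that when a closed braid has a full positive twist and few negative
crossings, its Jones polynomial has a tail that depends only on the writhe
and the number of strands. They proved a colored version for positive
braids. In this note, we give a short proof of both theorems.

Closed braids with a full twist include all Lorenz links \cite{BK}. Their
quantum invariants are accessible because the full twist can be
diagonalized. Jones \cite{Jones} used this to compute the polynomials of
torus knots, and Morton \cite{Morton} used it for their colored Jones
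polynomials. It also underlies Yokota's twisting formulas \cite{Yokota} and
the decomposition of the coefficients into blocks under repeated twisting
\cite{mjp}.

Several related results are known. Dasbach and Lin \cite{DL} studied the
stability of the extreme coefficients as the color varies. Armond
\cite{Armond} found a shorter tail that is valid for all positive braid
knots, and Emmes \cite{Emmes} gave explicit formulas for twisted
$3$--braids. Rozansky \cite{Rozansky}, and then Islambouli and Willis
\cite{IW}, showed that long twists and suitable long positive braids
approximate the Jones--Wenzl idempotent, even after categorification.

The proof in \cite{CK} starts from a formula for the Jones polynomial of
torus links \cite{ILR}. It evaluates the full twist on each Temperley--Lieb
basis diagram by induction, and then maximizes a degree over the ways in
which such a diagram can close up. We avoid these steps by closing the braid
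in the annulus {\em before} twisting it. A Kauffman state is then just a
power of the core together with some trivial circles, and the twist is a
change of framing of the core. The tail turns out to be a colored Jones
polynomial of the unknot. The individual tools are not new. The
diagonalization is the one mentioned above, in the skein form found in
\cite{Lickorish}. Counting circles one smoothing at a time goes back to
Kauffman \cite{Kauffman}. Both such a count and the belt trick are also used
in \cite{CK}, but we rely on no result of that paper.

We normalize the Jones polynomial by $V_{\bigcirc}=1$ and
$t^{-1}V_{L_+}-tV_{L_-}=(t^{1/2}-t^{-1/2})V_{L_0}$. Throughout, $\beta'$ is
a word of length $c$ in the generators $\sigma_i^{\pm1}$ of the braid group
$B_n$, with $\ell$ negative letters. We write $\D_n$ for the positive full
twist, and set
$$\beta=\D_n\,\beta',\qquad d=(n-1)^2+c-2\ell .$$

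\begin{thm}[\cite{CK}]\label{thm1}
If $0\leq\ell\leq n$, then there are $p,q\in\Z[t]$ such that
\begin{align*}
V_{\cl{\beta}}(t)
&=(-1)^{n+c+1}\,t^{d/2}\;\frac{1+t^{n-\ell+1}p(t)}{1-t^2}\\
&=(-1)^{n+c+1}\,t^{d/2}
\Bigg(\sum_{i=0}^{\lfloor (n-\ell)/2\rfloor}t^{2i}+t^{n-\ell+1}q(t)\Bigg).
\end{align*}
\end{thm}

Thus the lowest coefficient of $(1-t^2)V_{\cl{\beta}}(t)$ is followed by at
least $n-\ell$ zeros.

Let $J_N(L;t)$ be the colored Jones polynomial of $L$ in which every
component carries the $N$--dimensional irreducible representation of
$\mathfrak{sl}_2$. Its definition is recalled in (\ref{defJ}) below. Our
normalization is
$$J_2(L;t)=[2]\,V_L(t),\qquad
J_N(\bigcirc;t)=[N]=\frac{t^{N/2}-t^{-N/2}}{t^{1/2}-t^{-1/2}},$$
and we put $J'_N(L;t)=J_N(L;t)/[N]$.

\begin{thm}\label{thm2}
Suppose that $N\geq1$ and $0\leq \ell N\leq n$. Let $g=nN+1-\ell N^2$ and
$\varepsilon=(-1)^{N(n+c+1)}$. Then there are $p_N,q_N,\tilde q_N\in\Z[t]$
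such that
\begin{align*}
J_{N+1}(\cl{\beta};t)
&=\varepsilon\,t^{N(d-1)/2}\;\frac{1+t^{g}p_N(t)}{1-t}
=\varepsilon\,t^{N(d-1)/2}\Bigg(\sum_{i=0}^{g-1}t^{i}+t^{g}q_N(t)\Bigg),\\
J'_{N+1}(\cl{\beta};t)
&=\varepsilon\,t^{Nd/2}\;\frac{1+t^{g}p_N(t)}{1-t^{N+1}}
=\varepsilon\,t^{Nd/2}\Bigg(\sum_{i=0}^{n-1}t^{i(N+1)}+t^{g}\tilde q_N(t)\Bigg).
\end{align*}
\end{thm}

For $\ell=0$, every color is allowed and $g=nN+1$. This is the colored
theorem of \cite{CK}. For $N=1$, we recover Theorem \ref{thm1}. In general,
the lowest degree is determined by the writhe $w(\beta)$:

\begin{cor}
Under the hypotheses of Theorem \ref{thm2},
$$2\min\deg J'_{N+1}(\cl{\beta};t)=N\big(w(\beta)-n+1\big).$$
\end{cor}
\pf We have $g\geq1$ and $w(\beta)=n(n-1)+c-2\ell=d+n-1$. \done

\begin{rmk}\rm
The loss of $\ell N^2$ in $g$ is the number of negative crossings in the
$N$--cable of $\beta'$. We do not claim that it is optimal when $\ell>0$ and
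$N>1$.
\end{rmk}

\section{Proof of Theorem \ref{thm1}}

Let $t^{1/2}=A^{-2}$ and $\delta=-A^2-A^{-2}=-A^2(1+t)$. We use the Kauffman
bracket with $\kb{\emptyset}=1$, so that for a diagram $D$ of $L$,
\begin{equation}\label{defV}
\delta\,V_L(t)=(-A^3)^{-w(D)}\kb{D}.
\end{equation}
The skein module of the annulus is $\Z[A^{\pm1}][z]$, where $z^m$ stands for
$m$ parallel copies of the core. A diagram is expanded in it by smoothing
all crossings and replacing each trivial circle by $\delta$. We write
$\an{\gamma}$ for the closure of a braid word $\gamma$ in the annulus.

Lay the annulus along a one-crossing diagram of the unknot with writhe $+1$,
and take the bracket of the result. This defines a $\Z[A^{\pm1}]$--linear
map $\kappa$ on the skein module. By the belt trick, $m$ parallel strands
running along a positive kink are regularly isotopic to $\D_m$ with one
positive kink on each strand. Hence $\an{\beta'}$ is carried to a diagram
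$D$ of $\cl{\beta}$, and with $a=w(\beta')=c-2\ell$,
$$\kb{D}=\kappa(\an{\beta'}),\qquad w(D)=n^2+a.$$

Define the Chebyshev polynomials by $S_0=1$, $S_1=z$ and
$S_{m+1}=zS_m-S_{m-1}$. Then
\begin{equation}\label{kink}
\kappa(S_m)=A^{m^2+4m}\,(1+t+\dots+t^m).
\end{equation}
This is the standard value $A^{m^2+2m}[m+1]$ of the colored unknot with
framing $+1$. We recall its proof in Lemma \ref{kinklemma} below.

Let $\Lambda_m$ be the $\Z[t]$--span of the polynomials $z^k$ with
$0\leq k\leq m-2$ and $k\equiv m \pmod 2$. Each $S_k$ is a monic integer
polynomial with the parity of $k$. So $\Lambda_m$ is also spanned by
$S_{m-2},S_{m-4},\dots$, and it contains $z^m-S_m$. Replacing $k$ by $k-2$
lowers $k^2+4k$ by $4(k+1)$, so (\ref{kink}) gives
$\kappa(\Lambda_m)\subset A^{m^2+4m}\,t^{m+1}\,\Z[t]$. Therefore, for every
integer $s\geq0$,
\begin{equation}\label{gap}
(1-t)\,\kappa\big(S_m+t^{-s}\Lambda_m\big)\ \subset\
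A^{m^2+4m}\big(1+t^{m+1-s}\,\Z[t]\big).
\end{equation}

\begin{lemma}\label{states}
If $\gamma$ is an $m$--braid word with $\ell(\gamma)$ negative letters, then
$$\an{\gamma}\ \in\ A^{w(\gamma)}\big(S_m+t^{-\ell(\gamma)}\Lambda_m\big).$$
\end{lemma}
\pf
A letter $\sigma_i^{\pm1}$ is smoothed either to the identity, with weight
$A^{\pm1}$, or to a cup-cap, with weight $A^{\mp1}$. The state without
cup-caps contributes $A^{w(\gamma)}z^m\in A^{w(\gamma)}(S_m+\Lambda_m)$.

Take any other state. Suppose that it has cup-caps at $b_+$ positive and
$b_-$ negative crossings, and that it consists of $k$ essential circles and
$j$ trivial ones. A radial arc passing between a cup and its cap meets the
state in $m-2$ points, so $z^k\in\Lambda_m$.

Changing one smoothing either merges two circles or undoes such a merge. Two
essential circles merge into a trivial one, while a circle that absorbs a
trivial one keeps its type. In both cases $j$ changes by exactly one. The
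state without cup-caps has no trivial circles, so $j=b_++b_--2h$ for some
integer $h\geq0$. Since $b_-\leq\ell(\gamma)$, our state contributes
$$A^{w(\gamma)-2b_++2b_-}\,\delta^j\,z^k
=(-1)^jA^{w(\gamma)}\,t^{\,h-b_-}(1+t)^j\,z^k
\ \in\ A^{w(\gamma)}\,t^{-\ell(\gamma)}\Lambda_m .$$
Summing over the states proves the lemma.
\done

\medskip

Lemma \ref{states} and (\ref{gap}) give $p\in\Z[t]$ with
$$(1-t)\kb{D}=A^{a+n^2+4n}\big(1+t^{n-\ell+1}p(t)\big).$$
By (\ref{defV}), we obtain $(1-t^2)V_{\cl{\beta}}(t)$ on multiplying this by
$-A^{-2}(-A^3)^{-n^2-a}$. The monomial in front becomes
$$(-1)^{n^2+a+1}A^{-2((n-1)^2+a)}=(-1)^{n+c+1}\,t^{d/2},$$
which proves the first formula. For the second, expand
$(1+t^{n-\ell+1}p)/(1-t^2)$ in $\Z[[t]]$. The series agrees with
$1+t^2+t^4+\cdots$ modulo $t^{n-\ell+1}$, and it terminates because
$V_{\cl{\beta}}$ is a Laurent polynomial in $A$. This proves Theorem
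\ref{thm1}. \done

\medskip

To recall why (\ref{kink}) holds, we use the Jones--Wenzl idempotent $f_m$
\cite[Chapter 13]{Lickorish}. It is an element of the Temperley--Lieb
algebra $TL_m$ over $\mathbb{Q}(A)$. It satisfies $e_if_m=f_me_i=0$ for
every cup-cap generator $e_i$, and its closure in the annulus is $S_m$.

\begin{lemma}[{\cite[Chapters 13, 14]{Lickorish}}]\label{kinklemma}
Equation (\ref{kink}) holds for all $m\geq0$.
\end{lemma}
\pf
Since $\sigma_i=A+A^{-1}e_i$, each of the $m(m-1)$ crossings of $\D_m$
multiplies $f_m$ by $A$. Each of the $m$ kinks multiplies it by $-A^3$. What
remains is the planar closure of $f_m$, so
$\kappa(S_m)=(-1)^mA^{m^2+2m}S_m(\delta)$. The Chebyshev recursion gives
$S_m(\delta)=(-1)^m[m+1]=(-1)^mA^{2m}(1+t+\dots+t^m)$.
\done

\section{Proof of Theorem \ref{thm2}}

For a diagram $D$ in the plane or in the annulus, let $S_N(D)$ be the result
of replacing every component by $S_N(z)$ and expanding multilinearly. Here
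$z^r$ means $r$ blackboard parallels of that component. The colored Jones
polynomial is given by (see \cite{DL, Lickorish})
\begin{equation}\label{defJ}
J_{N+1}(L;t)=(-1)^N\big((-1)^NA^{N^2+2N}\big)^{-w(D)}\kb{S_N(D)}.
\end{equation}
We keep the diagram $D$ of $\cl{\beta}$ from the previous section. Its
parallels are the images of the parallels of $\an{\beta'}$, so
$\kb{S_N(D)}=\kappa\big(S_N(\an{\beta'})\big)$.

\begin{lemma}\label{cables}
$S_N(\an{\beta'})\ \in\ A^{aN^2}\big(S_{nN}+t^{-\ell N^2}\Lambda_{nN}\big)$.
\end{lemma}
\pf
The left side is an integer combination of closed braids $\an{\gamma}$, in
which the $i$th component of $\an{\beta'}$ is replaced by $r_i$ parallels,
with $0\leq r_i\leq N$ and $r_i\equiv N\pmod2$. The term with all $r_i=N$
has coefficient $1$. It has $nN$ strands, writhe $aN^2$ and $\ell N^2$
negative crossings, so it lies in the right side by Lemma \ref{states}.

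Any other $\gamma$ has fewer strands, by an even number. For such a term,
Lemma \ref{states} gives
$\an{\gamma}\in A^{w(\gamma)+4\ell(\gamma)}\Lambda_{nN}$. It therefore
suffices to show that
$$(a+4\ell)N^2-\big(w(\gamma)+4\ell(\gamma)\big)$$
is a nonnegative multiple of $4$. A crossing of $\an{\beta'}$ between
components $i$ and $j$ contributes $N^2-r_ir_j$ to this difference if it is
positive, and $3(N^2-r_ir_j)$ if it is negative. The number $N^2-r_ir_j$ is
nonnegative and even, and it is divisible by $4$ if $i=j$. Two distinct
components cross an even number of times, so the claim follows.
\done

\medskip

Lemma \ref{cables} and (\ref{gap}) give $p_N\in\Z[t]$ with
$$(1-t)\kb{S_N(D)}=A^{(n^2+a)N^2+4nN}\big(1+t^{g}p_N(t)\big).$$
We substitute this into (\ref{defJ}), with $w(D)=n^2+a$. The exponents that
are quadratic in $N$ cancel, and the monomial in front becomes
$$(-1)^{N(n^2+a+1)}A^{-2N(n^2+a-2n)}=\varepsilon\,t^{N(d-1)/2}.$$
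This proves the first formula for $J_{N+1}$. Dividing by
$[N+1]=t^{-N/2}(1-t^{N+1})/(1-t)$ proves the first formula for $J'_{N+1}$.

The formulas without denominators follow as before, by expanding in
$\Z[[t]]$ and reducing modulo $t^g$; note that $n(N+1)\geq g$. The series
terminate because $J_{N+1}$ and $J'_{N+1}$ are Laurent polynomials in $A$.
For $J'_{N+1}$, this standard fact is seen by using $f_N$ in place of $S_N$
on one component. The rest of the cabled diagram reduces to a
$\Z[A^{\pm1}]$--combination of Temperley--Lieb diagrams, and $f_N$ kills all
of them except the identity. Hence $\kb{S_N(D)}$ is divisible by
$S_N(\delta)=(-1)^N[N+1]$. This proves Theorem \ref{thm2}. \done

\end{document}
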